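\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\A}{{\bf a}}
\newcommand{\B}{{\bf b}}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\z}{{\bf z}}
\newcommand{\M}{{\bf M}}
\newcommand{\N}{{\bf N}}
\newcommand{\CC}{{\cal C}}
\newcommand{\PP}{{\cal P}}

\begin{document}
\title{Minimum--Entropy Couplings to Within One Bit, by Counting Cut Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\p$ and $\q$ be finite probability distributions, and let $\p\land\q$ be their greatest lower bound in the majorization order. Cicalese, Gargano and Vaccaro proved that a coupling of $\p$ and $\q$ with entropy at most $H(\p\land\q)+1$, hence within one bit of the minimum, can be found in polynomial time. We give a simpler proof of this theorem. The coupling is the textbook one: sort both distributions, lay them along the unit interval, and cut at every partial sum. Its analysis consists of counting the cuts to the left of a point, with no induction and no case distinction. The same count proves the bound for every R\'enyi entropy, and gives an additive gap of at most $\log k$ for $k$ marginals.
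\end{abstract}

\section{Introduction and Motivations}
The best known way to couple two random variables goes back to Hoeffding \cite{Hoeff} and Fr\'echet \cite{frechet}: write both as non-decreasing functions of a single uniform random variable. This is the \emph{comonotone} coupling. For finite distributions it is computed by the \emph{north-west corner rule} for the transportation problem \cite[Sec.~3.4.2]{PC}.

This paper concerns couplings of small \emph{entropy}. Let $\CC(\p,\q)$ be the set of non-negative matrices with row sums $\p$ and column sums $\q$, and let
$$OPT=\min_{\N\in\CC(\p,\q)}H(\N).$$
This quantity arises in causal inference \cite{ko}, in dimension reduction \cite{V12}, and in the functional representation of random variables \cite{CGV}. Computing it is NP-hard \cite{KSS,V12}. The main result of Cicalese, Gargano and Vaccaro \cite[Theorem~2]{CGV} is that one can find, in polynomial time, a matrix $\M\in\CC(\p,\q)$ with
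\begin{equation}\label{eq:goal}
H(\M)\le H(\p\land\q)+1\le OPT+1.
\end{equation}
We show that the comonotone coupling of the sorted distributions already satisfies (\ref{eq:goal}). Our algorithm is therefore not the one in \cite{CGV}, but it has the same guarantee on all inputs, and it takes linear time after sorting.

\subsection{Earlier proofs}
The algorithm of \cite{CGV} places $\p\land\q$ on the diagonal of a matrix and repairs the rows and columns one at a time, splitting each diagonal entry into at most two parts. Its correctness rests on a subset-selection lemma and on a reverse induction with several invariants. Rossi \cite{Rossi} obtained a one-bit guarantee for the greedy algorithm of \cite{ko}. Li \cite{Li} gave another construction, through a recursive procedure related to the alias method. For $k$ marginals its entropy exceeds that of the greatest lower bound by at most $2-2^{2-k}$, which gives (\ref{eq:goal}) when $k=2$.

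These proofs follow an algorithm while it redistributes probability mass. Here the coupling is given by a formula, and no intermediate states need to be analyzed. We do not require \emph{each} component of $\p\land\q$ to be split into at most two parts. It is enough that the \emph{first $i$} components, taken together, are split into at most $2i-1$ parts, and this holds automatically.

\subsection{Related work and credits}
The closest work is by Yadav and Shkel \cite{YS}, who study the same coupling in order to prove subadditivity of entropies on the majorization lattice. They show that $\p\land\q$ is an aggregation of it \cite[Lemma~1]{YS}. To prove that it majorizes the independent coupling \cite[Lemma~2]{YS}, they observe that its north-west $a\times b$ block has at most $a+b-1$ non-zero entries. The count in our Lemma~\ref{lemma:count} is the case $a=b$ of that observation. The lower bound $H(\p\land\q)\le OPT$, and the device of comparing a coupling with a halved copy of $\p\land\q$, are from \cite{CGV}. Our contribution is to notice that the count and the comparison together prove (\ref{eq:goal}). To our knowledge this has not been pointed out before. We prove everything that is needed from \cite{CGV,YS}.

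Smaller gaps can be had with more work. The greedy algorithm is within $\log e$ bits of the entropy of the greatest lower bound for any number of marginals \cite{C22}. An analysis based on a different lower bound puts it within about $0.53$ bits of $OPT$ for two marginals \cite{CKQGK}. Approximation schemes are also known \cite{C25,Wang}. We do not improve on these results.

\subsection{Structure of the paper}
Section~\ref{sec:pre} collects the few facts on majorization that we use. Section~\ref{sec:approx} describes the coupling and proves (\ref{eq:goal}). Sections~\ref{sec:renyi} and~\ref{sec:more} treat R\'enyi entropies and more than two marginals. All logarithms are in base $2$.

\section{Preliminary Results}\label{sec:pre}
Let $\PP_n$ be the set of probability vectors with $n$ components, listed in non-increasing order. Sorting and padding with zeros do not change entropies, so we assume that $\p,\q\in\PP_n$. For a probability vector or array $\A$, let $S_t(\A)$ be the sum of its $t$ largest entries, with $S_t(\A)=1$ if it has fewer than $t$ entries.

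\begin{definition}
We write $\A\preceq\B$, and say that $\B$ \emph{majorizes} $\A$, if $S_t(\A)\le S_t(\B)$ for every $t\ge1$.
\end{definition}

The only property of entropy that we need is its classical Schur-concavity \cite{MO}. We include the standard derivation.

\begin{fact}\label{fact:schur}
If $\A\preceq\B$, then $H(\B)\le H(\A)$.
\end{fact}
\begin{IEEEproof}
Sort both vectors, and let $\A$ have $r$ positive entries. Then $S_r(\B)=1$, and $c_t=\log(1/a_t)$ is non-decreasing for $t\le r$. Gibbs' inequality and summation by parts give
\begin{align*}
H(\A)-H(\B)&\ge\sum_{t\le r}(a_t-b_t)c_t\\
&=\sum_{t<r}\bigl(S_t(\B)-S_t(\A)\bigr)(c_{t+1}-c_t),
\end{align*}
and every term of the last sum is non-negative.
\end{IEEEproof}

\medskip
For $i=0,\ldots,n$, put
$$P_i=\sum_{j\le i}p_j,\qquad Q_i=\sum_{j\le i}q_j,\qquad Z_i=\min\{P_i,Q_i\},$$
and let $\z=(z_1,\ldots,z_n)$, where $z_i=Z_i-Z_{i-1}$. The sequences $(P_i)$ and $(Q_i)$ are concave and non-decreasing from $0$ to $1$, so the same is true of their minimum. Hence $\z\in\PP_n$ and $S_i(\z)=Z_i$. It follows that $\A\preceq\z$ if and only if $\A\preceq\p$ and $\A\preceq\q$. Thus $\z$ is the \emph{greatest lower bound} $\p\land\q$, as computed in \cite{CV}.

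\begin{lemma}[\cite{CGV}]\label{lemma:lower}
Every $\N\in\CC(\p,\q)$ satisfies $\N\preceq\p\land\q$. In particular, $H(\p\land\q)\le OPT$.
\end{lemma}
\begin{IEEEproof}
Any $t$ entries of $\N$ lie in at most $t$ rows, so their sum is at most $S_t(\p)$. Using columns, it is also at most $S_t(\q)$. The last claim follows from Fact~\ref{fact:schur}.
\end{IEEEproof}

\section{A Coupling Within One Bit of $OPT$}\label{sec:approx}
Partition $(0,1]$ in two ways, into the intervals $I_i=(P_{i-1},P_i]$ and into the intervals $J_j=(Q_{j-1},Q_j]$. Writing $|\cdot|$ for length, define $\M=[m_{ij}]$ by
\begin{equation}\label{eq:M}
m_{ij}=|I_i\cap J_j|.
\end{equation}
Call the numbers $P_i$ and $Q_j$ \emph{cut points}. They divide $(0,1]$ into non-empty half-open intervals, which we call \emph{pieces}. The pieces are exactly the non-empty sets $I_i\cap J_j$, so the positive entries of $\M$ are the lengths of the pieces. Algorithm~\ref{algo} lists them from left to right.

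\begin{algorithm}[ht]
\small
{\bf Input:} $\p,\q\in\PP_n$\\
{\bf Output:} the positive entries of $\M$, with their positions
\begin{algorithmic}[1]
\STATE compute $P_0,\ldots,P_n$ and $Q_0,\ldots,Q_n$; set $i\leftarrow1$, $j\leftarrow1$
\WHILE{$i\le n$ {\bf and} $j\le n$}
\STATE $w\leftarrow\min\{P_i,Q_j\}-\max\{P_{i-1},Q_{j-1}\}$
\STATE {\bf if} $w>0$ {\bf then} output $m_{ij}=w$
\STATE {\bf if} $P_i\le Q_j$ {\bf then} $i\leftarrow i+1$ {\bf else} $j\leftarrow j+1$
\ENDWHILE
\end{algorithmic}
\caption{The north-west corner rule}
\label{algo}
\end{algorithm}

\subsection{A numerical example}
Let $\p=(.6,.1,.1,.1,.1)$ and $\q=(.3,.25,.2,.2,.05)$, so that $\z=(.3,.25,.2,.15,.1)$. The positive cut points are
$${\bf .3},\ \ {\bf .55},\ \ .6,\ \ .7,\ \ {\bf .75},\ \ .8,\ \ {\bf .9},\ \ .95,\ \ {\bf 1},$$
with $Z_1,\ldots,Z_5$ in bold, and
$$\M=\begin{pmatrix}
.3&.25&.05&0&0\\
0&0&.1&0&0\\
0&0&.05&.05&0\\
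0&0&0&.1&0\\
0&0&0&.05&.05
\end{pmatrix}.$$
The component $z_3$ is split into three parts, which the construction of \cite{CGV} does not allow. However, the intervals $(0,Z_1],\ldots,(0,Z_5]$ consist of $1,2,5,7,9$ pieces, and the $i$-th of these numbers is at most $2i-1$.

\subsection{Correctness and time complexity}\label{sec:correct}
Since the $J_j$ partition $(0,1]$, row $i$ of $\M$ sums to $|I_i|=p_i$. In the same way, column $j$ sums to $q_j$. Hence $\M\in\CC(\p,\q)$.

Algorithm~\ref{algo} is a merge of two sorted lists. At each step it discards whichever of $I_i$ and $J_j$ ends first. That interval cannot meet any later interval of the other list, so no positive entry is missed. Each iteration increases $i+j$, so there are at most $2n-1$ iterations. The algorithm thus makes $O(n)$ additions, subtractions and comparisons, or $O(n\log n)$ if the input must first be sorted.

\subsection{The additive gap}
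The whole analysis is in the following count.

\begin{lemma}\label{lemma:count}
For $i=1,\ldots,n$, it holds that $S_{2i-1}(\M)\ge Z_i$.
\end{lemma}
\begin{IEEEproof}
The number $Z_i=\min\{P_i,Q_i\}$ is a cut point. Every cut point strictly between $0$ and $Z_i$ is among
$$P_1,\ldots,P_{i-1},\ Q_1,\ldots,Q_{i-1}.$$
So $(0,Z_i]$ is a union of at most $2i-1$ pieces. Their lengths are entries of $\M$, and they add up to $Z_i$.
\end{IEEEproof}

\begin{theorem}\label{th:main}
For all $\p,\q\in\PP_n$, Algorithm~\ref{algo} computes with $O(n)$ operations a coupling $\M\in\CC(\p,\q)$ such that
$$H(\M)\le H(\p\land\q)+1\le OPT+1.$$
\end{theorem}
\begin{IEEEproof}
Let $\z^{[2]}=(\frac{z_1}{2},\frac{z_1}{2},\ldots,\frac{z_n}{2},\frac{z_n}{2})\in\PP_{2n}$. For $1\le t\le 2n$ and $i=\lceil t/2\rceil$, Lemma~\ref{lemma:count} gives
$$S_t(\z^{[2]})\le S_{2i}(\z^{[2]})=Z_i\le S_{2i-1}(\M)\le S_t(\M).$$
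For $t>2n$ both ends equal $1$. Therefore
\begin{equation}\label{eq:maj}
\z^{[2]}\preceq\M,
\end{equation}
and Fact~\ref{fact:schur} yields $H(\M)\le H(\z^{[2]})=H(\z)+1$. The other claims are in Lemma~\ref{lemma:lower} and Section~\ref{sec:correct}.
\end{IEEEproof}

\begin{remark}\label{rem:tight}
The constant $1$ cannot be lowered for this algorithm. Let $n\ge2$, let $\p$ be uniform, and let $\q=(\frac{3}{2n},\frac1n,\ldots,\frac1n,\frac{1}{2n})$. There is one piece of length $\frac1n$ and there are $2n-2$ of length $\frac1{2n}$, so $H(\M)=\log n+1-\frac1n$. Starting instead from the diagonal matrix of $\p$, and moving half of its last entry to the first column, we get $OPT\le\log n+\frac1n$.
\end{remark}

\section{Other Entropy Measures}\label{sec:renyi}
The R\'enyi entropy of order $\alpha\in(0,1)\cup(1,\infty)$ is
$$H_\alpha(\A)=\frac{1}{1-\alpha}\log\sum_t a_t^\alpha.$$
The orders $0$, $1$ and $\infty$ are defined as limits, and $H_1=H$. Fact~\ref{fact:schur} holds for every $H_\alpha$ with $\alpha\in[0,\infty]$ \cite{MO}. Let $\z^{[k]}$ be obtained from $\z$ by splitting each component into $k$ equal parts. The definition gives
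\begin{equation}\label{eq:split}
H_\alpha(\z^{[k]})=H_\alpha(\z)+\log k.
\end{equation}
We thus recover \cite[Theorem~3]{CGV}.

\begin{theorem}\label{th:renyi}
For every $\alpha\in[0,\infty]$, the coupling (\ref{eq:M}) satisfies
$$H_\alpha(\M)\le H_\alpha(\p\land\q)+1\le\min_{\N\in\CC(\p,\q)}H_\alpha(\N)+1.$$
\end{theorem}
\begin{IEEEproof}
Apply $H_\alpha$ to (\ref{eq:maj}) and to the relation $\N\preceq\z$ of Lemma~\ref{lemma:lower}, and use (\ref{eq:split}) with $k=2$.
\end{IEEEproof}

\medskip
For $\alpha=0$, the theorem says that $\M$ has at most twice as many non-zero entries as the sparsest coupling.

\section{The Multivariate Case}\label{sec:more}
In \cite{CGV}, $k$ marginals are handled by applying the bivariate algorithm along a binary tree, with a gap of $\lceil\log k\rceil$. Our argument applies to all $k$ marginals at once.

Let $\p^{(1)},\ldots,\p^{(k)}\in\PP_n$ have partial sums $P^{(\ell)}_i$, and let $I^{(\ell)}_i=(P^{(\ell)}_{i-1},P^{(\ell)}_i]$. As in Section~\ref{sec:pre}, the numbers $Z_i=\min_\ell P^{(\ell)}_i$ are the partial sums of $\z=\p^{(1)}\land\cdots\land\p^{(k)}\in\PP_n$. Define the array $\M$ by
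\begin{equation}\label{eq:Mk}
m_{i_1,\ldots,i_k}=\bigl|I^{(1)}_{i_1}\cap\cdots\cap I^{(k)}_{i_k}\bigr|.
\end{equation}
Summing over all indices except $i_\ell$ leaves $|I^{(\ell)}_{i_\ell}|=p^{(\ell)}_{i_\ell}$, so $\M$ is a coupling. Its positive entries are the lengths of the pieces into which the points $P^{(\ell)}_i$ cut $(0,1]$. To list them, sort these points and scan them, increasing $i_\ell$ at each point of the $\ell$-th list. This takes $O(kn\log(kn))$ operations, plus $O(k^2n)$ if every index tuple is written out in full.

\begin{theorem}\label{th:more}
For every $\alpha\in[0,\infty]$ and every coupling $\N$ of $\p^{(1)},\ldots,\p^{(k)}$, the coupling (\ref{eq:Mk}) satisfies
$$H_\alpha(\M)\le H_\alpha(\z)+\log k\le H_\alpha(\N)+\log k.$$
\end{theorem}
\begin{IEEEproof}
The cut points strictly between $0$ and $Z_i$ are among the $P^{(\ell)}_j$ with $1\le j<i$. So $(0,Z_i]$ is a union of at most $k(i-1)+1$ pieces. For $1\le t\le kn$ and $i=\lceil t/k\rceil$, we get
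$$S_t(\z^{[k]})\le Z_i\le S_{k(i-1)+1}(\M)\le S_t(\M).$$
Hence $\z^{[k]}\preceq\M$. Next, any $t$ entries of $\N$ use at most $t$ values of the $\ell$-th index, so $S_t(\N)\le S_t(\p^{(\ell)})$ for every $\ell$. Hence $\N\preceq\z$. Schur-concavity and (\ref{eq:split}) give both inequalities.
\end{IEEEproof}

\medskip
For the Shannon entropy and $k\ge3$, the gap $\log e$ of \cite{C22} is smaller than $\log k$. On the other hand, no constant below $\log k$ can bound $H_\alpha(\M)-H_\alpha(\z)$ for all orders and all inputs. Indeed, when the inner cut points are distinct and all components are positive, $\M$ has $k(n-1)+1$ non-zero entries and $\z$ has $n$, so the difference at $\alpha=0$ tends to $\log k$ as $n$ grows.

\section{Conclusions}
The one-bit theorem of \cite{CGV} needs no special algorithm. After sorting, the comonotone coupling covers the $i$ largest masses of $\p\land\q$ with fewer than $2i$ entries, and Schur-concavity turns this count into the entropy bound. The R\'enyi and multivariate versions follow from the same count. By Remark~\ref{rem:tight}, a gap below one bit requires a different coupling, such as those analyzed in \cite{CKQGK,C25,Wang}.

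\end{document}
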